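\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Sharp bounds for generalised convex hulls of random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
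The $(K,\HH)$-hull of a set is the intersection of those images of a convex body $K\subset\R^d$ under a group $\HH$ of affine maps which contain the set. We study the hull of $n$ uniform points from $K$. For the group of translations we prove that, for all $K$, $d$ and $n$, the expected number of vertices is at most $Cd^2/\log d$, and at most $Cd^{3/2}$ if $K$ is centrally symmetric. Samples of these sizes suffice for the hull to fill most of $K$, and both orders are optimal. For every convex body and every closed group of volume-preserving maps we find the limit law of the missed volume and of the number of vertices. As a consequence, the largest expected number of facets of the zero cell of a stationary Poisson hyperplane tessellation of $\R^d$ has order $d^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\R^d$, $d\geq2$, and let $\HH$ be a group of invertible affine maps. Kabluchko, Marynych and Molchanov \cite{KMM} define the $(K,\HH)$-hull of a set $A$ as
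\[
\conv_{K,\HH}(A):=\bigcap_{h\in\HH:\;A\subset hK}hK .
\]
For the group of translations this is the $K$-hull of $A$. For the full affine group and bounded $A$ it is the usual closed convex hull.

Let $\Xi_n=\{\xi_1,\dots,\xi_n\}$ consist of independent uniform points from $K$, and put $Q_n:=\conv_{K,\HH}(\Xi_n)$. With $V_d$ denoting the volume, the missed fraction of $K$ and the number of vertices of $Q_n$ are
\[
\Delta_n:=1-\frac{V_d(Q_n)}{V_d(K)},\qquad
v_n:=\#\big\{i\leq n:\xi_i\notin\conv_{K,\HH}(\Xi_n\setminus\{\xi_i\})\big\}.
\]
By exchangeability they satisfy Efron's identity
\begin{equation}\label{eq:efron}
\E v_{n+1}=(n+1)\,\E\Delta_n .
\end{equation}

Interest in these hulls stems from the fact that $v_n$ may stay bounded. For the $K$-hull in a disc, $\E v_n\to\pi^2/2$, see \cite{FKV}. For smooth and strictly convex $K$, Marynych and Molchanov \cite{MM} traced this phenomenon to the zero cell of a Poisson hyperplane process. For larger groups, a zero cell was shown in \cite{KMM} to be the limit of the set of maps $h$ with $\Xi_n\subset hK$, but no limit theorem for $Q_n$ itself was obtained. All these results fix $K$ and let $n\to\infty$. They do not say how many vertices a hull can have, or how many points it needs in order to approximate $K$. For the usual convex hull the latter number is exponential in $d$ even for the cube, see \cite{DFM}.

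We answer both questions for $K$-hulls. Up to absolute constants, for all $d$ and $n\geq2$,
\begin{equation}\label{eq:main}
\sup_{K}\E v_n\asymp\min\Big\{n,\frac{d^2}{\log d}\Big\},\qquad
\sup_{K=-K}\E v_n\asymp\min\big\{n,d^{3/2}\big\}.
\end{equation}
We also prove a limit theorem for $(n\Delta_n,v_n)$ which holds for every convex body and every closed group of volume-preserving maps.

Together these results determine the order of the largest expected number of facets of a Poisson zero cell. Sharp bounds for its number of \emph{vertices} are classical, see \cite{S82,HS}. For facets, Kabluchko \cite{K} found the asymptotics $\sqrt{2\pi/3}\,d^{3/2}$ in the isotropic case. We show that no stationary tessellation exceeds this order, while the non-even directional measures which arise from hulls reach $d^2/\log d$. The best constants and the extremal bodies are not identified here.

The closest general estimates known to us come from active learning, where $K\setminus Q_n$ would be called a region of disagreement. The asymptotic bounds of Friedman \cite{Fr} and Mahalanabis \cite{Ma} for smooth families correspond, at best, to the order $d^2$ in \eqref{eq:main}. A comparable gap between symmetric and general bodies occurs in coarse approximation by polytopes, see \cite{Ba,HR}. Our proofs borrow three ideas: the variational derivation of an isotropic position, as in Petty \cite{P}, the Gaussian perturbation method for margin bounds \cite{LS,Mc}, and the sampling lemma of Clarkson \cite{Cl} and G\"artner and Welzl \cite{GW}.

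Section~\ref{sec:det} contains the deterministic part of the argument. The bounds for $K$-hulls are stated in Section~\ref{sec:random}, where their upper halves are proved. Section~\ref{sec:limit} treats general groups and zero cells. The lower bounds come from the examples in Section~\ref{sec:examples}. Two estimates for measures on the sphere are deferred to the Appendix. Unless stated otherwise, $c$ and $C$ are positive absolute constants which may change from line to line.

\section{$K$-hulls and inner parallel bodies}\label{sec:det}

Write $B$ for the Euclidean unit ball, $h(L,\cdot)$ for the support function and $S_{d-1}(L,\cdot)$ for the surface area measure of $L$. Put $L\ominus M:=\{x:M+x\subset L\}$. The $K$-hull of $A$ is then $K\ominus(K\ominus A)$. Standard facts from convex geometry are taken from \cite{S}. In particular, the volume of a polytope $\{y:\langle y,u_j\rangle\leq b_j\text{ for all }j\}$ with nonempty interior and distinct unit normals is continuously differentiable in $(b_j)$, and the partial derivatives are the facet areas. Define the norm
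\[
\Phi(x):=\frac1{V_d(K)}\int\langle x,u\rangle_+\,S_{d-1}(K,\dd u),\qquad x\in\R^d .
\]

\begin{lemma}\label{lem:erosion}
\begin{enumerate}[(i)]
\item For all $x\in\R^d$, we have $V_d(K\cap(K-x))\leq V_d(K)e^{-\Phi(x)}$.
\item If $L$ is a polytope with nonempty interior and $M$ is a compact convex set containing the origin, then
\[
V_d(L)-V_d(L\ominus M)\leq\int h(M,u)\,S_{d-1}(L,\dd u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $s\mapsto\log V_d(K\cap(K-sx))$ is concave by the Brunn--Minkowski inequality, and its right derivative at zero is $-\Phi(x)$.

(ii) The polytope $L_s:=L\ominus sM$ is obtained from $L$ by replacing each $b_j$ with $b_j-sh(M,u_j)$. As long as $L_s$ has interior points, the derivative of $V_d(L_s)$ equals $-d$ times the mixed volume $V(L_s,\dots,L_s,M)$. This mixed volume is largest at $s=0$, since $L_s\subset L$. Integrate over $s\in[0,1]$.
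\end{proof}

A probability measure $\mu$ on $S^{d-1}$ is \emph{centred} if $\int u\,\mu(\dd u)=0$, and \emph{isotropic} if $\int\langle x,u\rangle^2\mu(\dd u)=\|x\|^2/d$ for all $x$. Put
\[
\phi_k(x):=\Big(\int\langle x,u\rangle_+^k\,\mu(\dd u)\Big)^{1/k},\qquad k=1,2 .
\]
Both functions are convex. For centred isotropic $\mu$, the bound $|\langle x,u\rangle|\leq\|x\|$ gives
\begin{equation}\label{eq:phi1}
\phi_1(x)=\frac12\int|\langle x,u\rangle|\,\mu(\dd u)\geq\frac{\|x\|}{2d}.
\end{equation}
The next lemma replaces the constraints $\xi_i+x\in K$ by half-spaces with an explicit distribution. No limit is involved.

\begin{lemma}\label{lem:inner}
Let $K$ be a polytope and $\tau\in(0,1/2]$. After a suitable invertible linear map is applied to $K$, the body $L:=K\ominus B$ and the measure $\nu:=S_{d-1}(L,\cdot)/V_d(K)$ have the following properties.
\begin{enumerate}[(i)]
\item $V_d(L)=(1-\tau)V_d(K)$, and the total mass $p$ of $\nu$ lies in $[\tau/2,\tau]$.
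\item The measure $\mu:=\nu/p$ is centred and isotropic, and $\Phi\geq p\,\phi_1$. If $K$ is centrally symmetric, then $\mu$ is even.
\item Using extra randomisation, a uniform point $\xi\in K$ can be marked with probability $p$ by a pair $(t,u)$ such that
\[
K-\xi\subset\{x:\langle x,u\rangle\leq t\}.
\]
Given that $\xi$ is marked, $t$ and $u$ are independent, $t$ is uniform on $[0,1]$, and $u$ has distribution $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=\{y:\langle y,u_j\rangle\leq b_j\text{ for all }j\}$. For a matrix $T$, the set $K\ominus TB$ is obtained by replacing $b_j$ with $b_j-\|T^\top u_j\|$. The matrices satisfying $V_d(K\ominus TB)\geq(1-\tau)V_d(K)$ form a compact neighbourhood of zero. Choose one which maximises $|\det T|$, and change coordinates so that it becomes the identity. By maximality, $V_d(L)=(1-\tau)V_d(K)$.

Let $F_j(t)$ be the area of the facet of $K\ominus tB$ with normal $u_j$. Perturb the identity in the direction of a symmetric matrix $H$. The derivative of $\log\det$ is $\operatorname{Tr}H$, and that of the volume is $-\sum_jF_j(1)\langle Hu_j,u_j\rangle$. By the Lagrange multiplier rule, $\sum_jF_j(1)\,u_j\otimes u_j$ is a multiple of the identity. Thus, $\mu$ is isotropic. It is centred, as is every surface area measure, and it is even if $K$ is centrally symmetric.

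For $t'<t$, the shift by $(t-t')u_j$ maps the $j$th facet of $K\ominus tB$ into that of $K\ominus t'B$. Hence $F_j$ is nonincreasing. This gives $\Phi\geq p\,\phi_1$ and
\[
\tau=\frac1{V_d(K)}\int_0^1\sum_jF_j(t)\,\dd t\geq p .
\]
The function $\log V_d(K\ominus tB)$ is concave, so its derivative at $t=1$, which is $-p/(1-\tau)$, does not exceed $\log(1-\tau)\leq-\tau$. Therefore, $p\geq\tau/2$.

Finally, let $t:=\min_j(b_j-\langle\xi,u_j\rangle)$, and let $j$ be the almost surely unique minimiser. The pair $(t,j)$ has density $F_j(t)/V_d(K)$. If $t\leq1$, mark $\xi$ by $(t,u_j)$ with probability $F_j(1)/F_j(t)$. This proves (iii).
\end{proof}

\section{$K$-hulls of random samples from $K$}\label{sec:random}

In this section $\HH$ is the group of translations, so that
\[
X_n:=K\ominus\Xi_n=\bigcap_{i=1}^n(K-\xi_i),\qquad Q_n=K\ominus X_n .
\]
The set $X_n$ is convex and contains the origin. The sequence $(\Delta_n)$ is nonincreasing, and its distribution does not change under affine maps of $K$. Put
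\[
D(K):=\begin{cases}d^{3/2},&\text{if $K$ is centrally symmetric},\\ d^2/\log d,&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for all $d\geq2$ and $n\geq1$.
\begin{enumerate}[(i)]
\item For every convex body $K\subset\R^d$ and every $\eps>0$,
\[
\P\{\Delta_n>\eps\}\leq2\exp\Big(-\frac{cn\eps}{D(K)}\Big),\qquad \E\Delta_n\leq\frac{CD(K)}n .
\]
\item For every convex body, $\E\Delta_n\geq c\min\{1,d/n\}$.
\item For the Euclidean ball, $\E\Delta_n\geq c\min\{1,d^{3/2}/n\}$.
\item There is a convex body, depending only on $d$, for which $\E\Delta_n\geq c\min\{1,d^2/(n\log d)\}$.
\end{enumerate}
\end{theorem}

In view of \eqref{eq:efron}, this implies \eqref{eq:main}. Parts (ii)--(iv) are proved in Section~\ref{sec:examples}.

Let us explain the two orders. The half-spaces from Lemma~\ref{lem:inner} restrict only the positive part of the function $u\mapsto\langle x,u\rangle$. If $\mu$ is even, this part determines $\|x\|$, so $X_n$ is trapped in a ball. Otherwise, the function may have a large negative part, and one first obtains only the order $d^2$. A packing argument, phrased in terms of entropy, then gains the factor $\log d$.

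\begin{proposition}\label{prop:half}
There is an absolute constant $C_1\geq1$ such that $\P\{\Delta_n\leq\eps\}\geq1/2$ whenever $\eps\in(0,1/2]$ and $n\eps\geq C_1D(K)$.
\end{proposition}

\begin{proof}
\noindent{\sc Step 1.} It suffices to treat polytopes. Indeed, let polytopes $K_j$ decrease to $K$, and take them symmetric if $K$ is. Samples from $K_j$ and from $K$ can be coupled so that they coincide with probability tending to one. When they coincide, the $K_j$-hull of the sample is a subset of $K_j\ominus X_n$, and these sets decrease to $Q_n$. So the claim passes from $K_j$ to $K$.

From now on $K$ is a polytope in the position given by Lemma~\ref{lem:inner}, with $\tau$ chosen below. Put $N:=np$. By Lemma~\ref{lem:margin} in the Appendix, for fixed $R\geq1$ and $\delta>0$, with probability at least $3/4$,
\begin{equation}\label{eq:margin}
\int\min\{\langle x,u\rangle_+,1\}^2\,\mu(\dd u)\leq C_0\Big(\delta^2+\frac{R^2}{N\delta}\Big)\quad\text{for all }x\in X_n\cap RB .
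\end{equation}

\noindent{\sc Step 2.} Let $K$ be centrally symmetric. Take $\tau=\eps$, $R=1$ and $\delta=(8C_0d)^{-1/2}$. Since $N\geq C_1d^{3/2}/2$, the right-hand side of \eqref{eq:margin} is smaller than $1/(2d)$ if $C_1$ is large. For a unit vector $x$, the left-hand side equals $1/(2d)$, because $\mu$ is even and isotropic. Thus, on the event \eqref{eq:margin}, the convex set $X_n$ contains no unit vector. Hence $X_n\subset B$, $Q_n\supseteq L$ and $\Delta_n\leq\eps$.

\smallskip
\noindent{\sc Step 3.} Now let $K$ be arbitrary. After a change of $C_1$, we may prove the claim for $\Delta_{2n}$. Take $\tau:=2d^{23/12}/n$, which is at most $1/2$ for large $C_1$. Then $d^{23/12}\leq N\leq2d^{23/12}$. Put
\[
\alpha:=d/N,\qquad R:=2d\alpha\in[d^{1/12},2d^{1/12}],\qquad\delta:=(R^2/N)^{1/3},
\]
and let $G$ be the event \eqref{eq:margin}. It depends only on the first $n$ points and their marks.

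Assume that $G$ occurs. If $x\in X_n$ and $\phi_1(x)\leq\alpha$, then $\|x\|\leq R$ by \eqref{eq:phi1}, and so
\[
\phi_2(x)^2\leq2C_0R^2(R^2/N)^{2/3}\leq C/d\leq Cd^{5/6}\alpha^2 .
\]
If $\phi_1(x)>\alpha$, this applies to the point $\alpha x/\phi_1(x)\in X_n$. In both cases,
\begin{equation}\label{eq:phi2}
\phi_2(x)\leq Cd^{5/12}\big(\phi_1(x)+\alpha\big),\qquad x\in X_n .
\end{equation}

\noindent{\sc Step 4.} Condition on the first $n$ points and their marks, and write $\E'$ for the conditional expectation. Put
\[
Y:=X_n\cap\{\Phi\leq1\},\qquad X:=Y\cap\bigcap_{i=n+1}^{2n}(K-\xi_i).
\]
For $u\in S^{d-1}$, let $x_u$ be the lexicographically largest maximiser of $\langle\cdot,u\rangle$ on $X$. We claim that
\begin{equation}\label{eq:clarkson}
\E'\phi_1(x_u)\leq2\alpha .
\end{equation}

Add one more point $\xi_{2n+1}$, and consider the same optimisation problem for the $n+1$ sets $Y\cap(K-\xi_i)$, $n<i\leq2n+1$. These sets have a common point. The points which are strictly better than the optimum form a convex set which misses their intersection. By Helly's theorem, it already misses the intersection of at most $d$ of them. So there are at most $d$ indices whose removal changes the optimum. By exchangeability, $\xi_{2n+1}+x_u\notin K$ has conditional probability at most $d/(n+1)$. Lemma~\ref{lem:erosion}(i) yields
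\[
\E'\big(1-e^{-\Phi(x_u)}\big)\leq d/n .
\]
Since $\Phi(x_u)\leq1$, we obtain $\E'\Phi(x_u)\leq2d/n$. Now \eqref{eq:clarkson} follows from $\Phi\geq p\,\phi_1$.

\smallskip
\noindent{\sc Step 5.} Put $\bar x_u:=\E'x_u$, so that $\langle\bar x_u,u\rangle=\E'h(X,u)$. On $G$, Jensen's inequality, \eqref{eq:phi2} and \eqref{eq:clarkson} give
\[
\phi_1(\bar x_u)\leq2\alpha,\qquad\phi_2(\bar x_u)\leq Cd^{5/12}\alpha .
\]
Apply Proposition~\ref{prop:entropy} from the Appendix to the vectors $\bar x_u/(C\alpha)$. Since $p\alpha=d/n$, we find that
\[
\E'\int h(X,u)\,\nu(\dd u)\leq Cp\alpha\frac d{\log d}=\frac{Cd^2}{n\log d}\quad\text{on }G .
\]
By Markov's inequality and Lemma~\ref{lem:erosion}(ii), with probability at least $(3/4)^2>1/2$,
\[
1-\frac{V_d(K\ominus X)}{V_d(K)}\leq1-\frac{V_d(L\ominus X)}{V_d(K)}\leq\tau+\int h(X,u)\,\nu(\dd u)\leq\frac{Cd^2}{n\log d}\leq\eps ,
\]
provided $C_1$ is large. On this event $X=X_{2n}$. Otherwise, $X$ would contain a point $x$ with $\Phi(x)=1$, and the left-hand side would be at least $1-e^{-1}>1/2$ by Lemma~\ref{lem:erosion}(i). Thus, the left-hand side is $\Delta_{2n}$.
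\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\eps\leq1/2$ and $k:=\lceil C_1D(K)/\eps\rceil$. The sample contains $\lfloor n/k\rfloor$ disjoint groups of $k$ points, and $Q_n$ contains the hull of each group. By Proposition~\ref{prop:half},
\[
\P\{\Delta_n>\eps\}\leq2^{-\lfloor n/k\rfloor}\leq2\exp\big(-cn\eps/D(K)\big).
\]
The case $\eps\in(1/2,1)$ follows by halving $c$, and the case $\eps\geq1$ is trivial. Integration over $\eps$ bounds the expectation.
\end{proof}

\section{Limit theorems for $(K,\HH)$-hulls}\label{sec:limit}

Let $\HH$ be a closed group of volume-preserving affine maps. Its Lie algebra consists of divergence-free affine vector fields $A$, and we write $e^A$ for the time-one flow of $A$. The stabiliser $\HH_K:=\{h\in\HH:hK=K\}$ is a compact subgroup. Fix a linear complement $\fm$ to its Lie algebra in that of $\HH$, and a Euclidean norm on $\fm$. Assume that $m:=\dim\fm\geq1$.

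The outer unit normal $u(\eta)$ is unique for almost all $\eta\in\partial K$ with respect to the Hausdorff measure $\mathcal H^{d-1}$. Let $\mathcal P_K$ be the Poisson process on $(0,\infty)\times\partial K$ with intensity $V_d(K)^{-1}\dd t\,\mathcal H^{d-1}(\dd\eta)$. Define
\[
Z:=\big\{A\in\fm:\langle A(\eta),u(\eta)\rangle\leq t\text{ for all }(t,\eta)\in\mathcal P_K\big\}.
\]
This is the section by $\fm$ of the cell $\mathfrak Z_K$ from \cite{KMM}. For compact convex $M\subset\fm$, put
\[
\Psi(M):=\frac1{V_d(K)}\int_{\partial K}\max_{A\in M}\langle A(\eta),u(\eta)\rangle\,\mathcal H^{d-1}(\dd\eta).
\]
The number of facets of a polytope $P$ is denoted by $f(P)$.

\begin{theorem}\label{thm:limit}
For every convex body $K$, the set $Z$ is almost surely a polytope, and
\[
(n\Delta_n,v_n)\overset{\rm d}\longrightarrow\big(\Psi(Z),f(Z)\big)\quad\text{as }n\to\infty ,
\]
with convergence of all moments.
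\end{theorem}

\begin{proof}
In this proof the constants depend on $K$ and $\HH$. Place the origin in the interior of $K$, and let $g$ be the gauge function of $K$. A uniform point of $K$ has the form $r\eta$, where $r$ and $\eta$ are independent, $r^d$ is uniform on $[0,1]$, and $\eta$ has the distribution
\[
\fc(\dd\eta):=\frac{\langle\eta,u(\eta)\rangle}{dV_d(K)}\,\mathcal H^{d-1}(\dd\eta).
\]
The function $g$ is differentiable at $\fc$-almost all $\eta$, with $\nabla g(\eta)=u(\eta)/\langle\eta,u(\eta)\rangle$. Define uniformly bounded linear functionals on $\fm$ by
\[
w_\eta(A):=d\,\langle\nabla g(\eta),A(\eta)\rangle .
\]
Let $t_1<t_2<\cdots$ be a unit Poisson process, and let $\eta_1,\eta_2,\dots$ be an independent sample from $\fc$. By the mapping theorem we may take $Z=\{A:w_{\eta_i}(A)\leq t_i\text{ for all }i\}$. Moreover, $\Psi(M)=\int\max_Mw_\eta\,\fc(\dd\eta)$.

\smallskip
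\noindent{\sc Step 1.} The divergence theorem gives $\int w_\eta\,\fc(\dd\eta)=0$. Suppose that $w_\eta(A)=0$ almost everywhere. For every smooth function $\psi$, the same theorem gives
\[
\frac{\dd}{\dd s}\int_K\psi(e^{sA}y)\,\dd y=\int_{\partial K}\psi(e^{sA}\eta)\langle A(\eta),u(\eta)\rangle\,\mathcal H^{d-1}(\dd\eta)=0 .
\]
So the flow preserves $K$, and $A=0$. Consequently, for each $A\neq0$ the function $w_\eta(A)$ is positive on a set of positive measure. By compactness of the unit sphere in $\fm$, the cell $Z$ is almost surely bounded. It is a polytope, since $t_i\to\infty$.

\smallskip
\noindent{\sc Step 2.} We show that, for some $a>0$ and all $1\leq s\leq an$, with probability at least $1-Ce^{-cs}$,
\begin{equation}\label{eq:local}
\text{each image $hK\supseteq\Xi_n$, $h\in\HH$, equals $e^{-A/n}K$ for some $A\in\fm$ with $\|A\|\leq s$.}
\end{equation}
If $h_j\in\HH$ and $h_jK\supseteq(1-1/j)K$, then $h_jK\to K$, because the volumes are equal. The sequence $(h_j)$ is then bounded, and its limit points lie in $\HH_K$. Hence $h_j=e^{-A_j}k_j$ for large $j$, with $k_j\in\HH_K$, $A_j\in\fm$ and $A_j\to0$. For fixed $\eps>0$, the convex hull of $\Xi_n$ contains $(1-\eps)K$ except with exponentially small probability. So, for any fixed $a>0$, with probability at least $1-Ce^{-cn}$ all images containing $\Xi_n$ have the form $e^{-A}K$ with $\|A\|\leq a$.

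By Step 1, the unit sphere of $\fm$ is covered by finitely many sets $U$, each having an associated set $E_U\subset\partial K$ of positive measure such that $w_\eta(A)\geq c$ for $A\in U$ and $\eta\in E_U$. Choose $a$ and $c_1$ small. If $A/\|A\|\in U$, $\|A\|\leq a$, $\eta\in E_U$ and $0\leq1-r\leq c_1\|A\|$, then convexity of $g$ gives
\[
g(e^A(r\eta))\geq\langle\nabla g(\eta),e^A(r\eta)\rangle\geq r+w_\eta(A)/d-C\|A\|^2>1 .
\]
Thus, if $\Xi_n\subset e^{-A}K$ with $s/n\leq\|A\|\leq a$, the sample misses one of the sets $\{r\eta:\eta\in E_U,\ 0\leq1-r\leq c_1s/n\}$. This has probability at most $Ce^{-cs}$, which proves the claim.

On the event \eqref{eq:local} we have $Q_n\supseteq(1-Cs/n)_+K$. Hence $n\Delta_n$ has exponential tails, uniformly in $n$. Split the sample into two halves. A vertex from one half lies outside the hull of the other half. Given that other half, the number of such points is binomial. It follows that all moments of $v_n$ are bounded.

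\smallskip
\noindent{\sc Step 3.} Fix $s$. Define $\Delta_n^s$ and $v_n^s$ in the same way as $\Delta_n$ and $v_n$, but using only the images $e^{-A/n}K$ with $\|A\|\leq s$. Apply \eqref{eq:local} to both halves of the sample. Every subsample of size $n-1$ contains one of them, so for large $n$
\begin{equation}\label{eq:trunc}
\P\big\{(\Delta_n,v_n)\neq(\Delta_n^s,v_n^s)\big\}\leq Ce^{-cs}.
\end{equation}

Realise the sample as the set of points $r_{i,n}\eta_i$, $i\leq n$, where $r_{i,n}^d=1-t_i/t_{n+1}$. Almost surely, $nd(1-r_{i,n})\to t_i$ for each $i$. If $g$ is differentiable at $\eta$ and $nd(1-r_n)\to t$, then
\begin{equation}\label{eq:expand}
nd\big(g(e^{A/n}(r_n\eta))-1\big)\to w_\eta(A)-t\quad\text{uniformly over }\|A\|\leq s .
\end{equation}
Points with $nd(1-r)>Cs$ belong to all images under consideration, so only finitely many indices matter. Since all $t_i$ are positive, the set of $A$ with $\|A\|\leq s$ and $\Xi_n\subset e^{-A/n}K$ converges almost surely, in the Hausdorff metric, to $Z_s:=Z\cap\{\|A\|\leq s\}$. If the $i$th point is omitted, the limit is the analogous set $Z_s^i$ defined without the $i$th constraint.

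By the Mecke formula, almost surely $\max_{Z_s^i}w_{\eta_i}\neq t_i$ for all $i$. Therefore, \eqref{eq:expand} gives
\[
v_n^s\to\#\Big\{i:\max_{Z_s^i}w_{\eta_i}>t_i\Big\}\quad\text{a.s.}
\]
Likewise, the point $(1-t/(nd))\eta$ eventually lies outside the truncated hull if $t<\max_{Z_s}w_\eta$, and inside it if $t>\max_{Z_s}w_\eta$. Integrating with respect to $(1-t/(nd))^{d-1}\dd t\,\fc(\dd\eta)$ and using dominated convergence, we obtain $n\Delta_n^s\to\Psi(Z_s)$.

As soon as $s$ exceeds $\max_{A\in Z}\|A\|$, these two limits are $f(Z)$ and $\Psi(Z)$. Together with \eqref{eq:trunc}, this proves convergence in distribution. The moments converge by Step 2.
\end{proof}

Let $\varphi$ be a finite measure on $S^{m-1}$ which has mean zero and is not concentrated on a great subsphere. Denote by $Z_\varphi$ the intersection of the half-spaces $\{x:\langle x,u\rangle\leq t\}$, where $(t,u)$ runs over a Poisson process with intensity $\dd t\,\varphi(\dd u)$ on $(0,\infty)\times S^{m-1}$. Even measures give exactly the zero cells of stationary Poisson hyperplane tessellations.

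\begin{corollary}\label{cor:cells}
For $m\geq2$, with absolute implied constants,
\[
\sup_{\varphi\text{ even}}\E f(Z_\varphi)\asymp m^{3/2},\qquad\sup_\varphi\E f(Z_\varphi)\asymp\frac{m^2}{\log m}.
\]
In particular, for every convex body $K$ and every closed group $\HH$ of volume-preserving affine maps with $m=\dim\HH-\dim\HH_K\geq2$,
\[
\lim_{n\to\infty}\E v_n=\lim_{n\to\infty}n\E\Delta_n\leq Cm^2/\log m .
\]
\end{corollary}

\begin{proof}
By Minkowski's existence and uniqueness theorems, the measures $\varphi$ are the surface area measures of convex bodies in $\R^m$, and the even ones correspond to centrally symmetric bodies. Scaling $\varphi$ does not affect the distribution of $f(Z_\varphi)$. So Theorem~\ref{thm:limit}, applied to translations, identifies $\E f(Z_\varphi)$ with $\lim\E v_n$ for the corresponding body. The first claim now follows from Theorem~\ref{thm:main} and \eqref{eq:efron}.

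For general $\HH$, the cell $Z$ is distributed as $Z_\varphi$, where $\varphi$ is the image of $\|w_\eta\|\,\fc(\dd\eta)$ under $\eta\mapsto w_\eta/\|w_\eta\|$. This measure is admissible by Step 1 above.
\end{proof}

\section{Examples}\label{sec:examples}

The first three examples concern translations and prove parts (ii)--(iv) of Theorem~\ref{thm:main}.

\begin{example}[Arbitrary bodies]\label{ex:any}
Since $Q_n+X_n\subset K$, the Brunn--Minkowski and Markov inequalities show that, for $b>0$,
\begin{equation}\label{eq:BM}
\E\frac{V_d(K)}{V_d(X_n)}\leq b^d\quad\Longrightarrow\quad\E\Delta_n\geq\frac12\big(1-e^{-d/(2b)}\big).
\end{equation}
Let $W_n(K)$ be the volume of the set of $(z_2,\dots,z_n)$ such that $\{0,z_2,\dots,z_n\}$ is contained in a translate of $K$. Substitute $\xi_i=\xi_1+z_i$ and integrate over $\xi_1$ first. This gives
\begin{equation}\label{eq:W}
\E\frac1{V_d(X_n)}\leq\frac{W_n(K)}{V_d(K)^n}.
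\end{equation}
Schneider's inequality for higher-order difference bodies \cite{S70} states that $W_n(K)\leq\binom{dn}dV_d(K)^{n-1}$. Hence \eqref{eq:BM} applies with $b=en$, which proves (ii). This order is attained by the cube, for which $\E\Delta_n=1-\big(\frac{n-1}{n+1}\big)^d$.
\end{example}

\begin{example}[The ball]
Let $K=B$. By monotonicity we may assume that $n\geq d$. Put $\sigma:=1/(8n)$, $a:=2e^{16}$ and
\[
\rho(y):=\exp\big(ae^{s(y)}-e^{2s(y)}\big),\qquad s(y):=(\|y\|^2-1)/\sigma .
\]
Let $\gamma$ be a standard Gaussian vector and $\zeta\in B$. Then $s(\zeta+\sigma\gamma)=s(\zeta)+Y$, where $Y=2\langle\zeta,\gamma\rangle+\sigma\|\gamma\|^2$. We have $\E e^Y\geq1$ and
\[
\E e^{2Y}=(1-4\sigma)^{-d/2}\exp\big(8\|\zeta\|^2/(1-4\sigma)\big)\leq a .
\]
Since $s(\zeta)\leq0$, it follows that $\E\log\rho(\zeta+\sigma\gamma)\geq0$. Jensen's inequality with respect to the distribution of $\sigma\gamma$ now gives, for all $\zeta_1,\dots,\zeta_n\in B$,
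\[
\int_{\R^d}\prod_{i=1}^n\rho(\zeta_i+y)\,\dd y\geq(2\pi e\sigma^2)^{d/2}.
\]
The left-hand side is invariant under a common translation of the $\zeta_i$. Integrating over the set which defines $W_n(B)$, we obtain
\[
W_n(B)\leq(2\pi e\sigma^2)^{-d/2}\Big(\int\rho\Big)^n .
\]
In polar coordinates, $\|y\|^d=(1+\sigma s)^{d/2}$, and $(1+\sigma s)^{d/2-1}\leq e^{s_+}$. Therefore,
\[
\frac{\int\rho}{V_d(B)}\leq1+\frac{d\sigma}2\int_\R\big|\exp(ae^s-e^{2s})-\one_{\{s\leq0\}}\big|\,e^{s_+}\,\dd s\leq1+\frac{Cd}n .
\]
By \eqref{eq:W}, $\E V_d(X_n)^{-1}\leq(Cn)^d$. Since $V_d(B)^{1/d}\leq C/\sqrt d$, we may use \eqref{eq:BM} with $b=Cn/\sqrt d$. This proves (iii).
\end{example}

\begin{example}[A truncated product of cones]
By Example~\ref{ex:any} and monotonicity, it suffices to prove (iv) for large $d$ and $n\geq d$. Put
\[
k:=\lceil32\log d\rceil,\qquad r:=\Big\lfloor\frac d{2(k+1)}\Big\rfloor,\qquad q:=d-r(k+1)\geq d/2 .
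\]
Use the coordinates $z_1,\dots,z_q\in\R$ and $(y_a,s_a)\in\R^k\times\R$, $a=1,\dots,r$, and let
\[
K:=\Big\{z_j\geq0,\quad\|y_a\|\leq s_a,\quad\sum_jz_j+\sum_as_a\leq1\Big\}.
\]
The idea is that the room left in all $z$-coordinates can be spent on moving a single round cone.

Write $t_a:=s_a-\|y_a\|$. For nonnegative $\alpha_j$ and $\beta_a$ with sum at most one, the part of $K$ where all $z_j\geq\alpha_j$ and all $t_a\geq\beta_a$ is a translate of $(1-\sum\alpha_j-\sum\beta_a)K$. For a uniform point of $K$, this gives
\[
\P\{z_j<\beta\}\leq d\beta,\qquad\P\{t_a<\beta\}\leq d\beta,\qquad\P\Big\{\min_at_a<\beta\Big\}=1-(1-r\beta)_+^d .
\]
Furthermore, $s_a$ has the beta distribution with parameters $k+1$ and $d-k$, so $\P\{s_a<\beta\}\leq(d\beta)^{k+1}$. The direction of $y_a$ is uniform and independent of $t_a$.

Call $j$ good if $z_j\geq1/(8nd)$ for all sample points. Each $j$ fails to be good with probability at most $1/8$. So, with probability at least $3/4$, there are at least $d/4$ good indices.

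Put $M:=1/(16n)$. Fix a point $\xi\in K$ with $t_a<M/2$ and $y_a\neq0$ for some $a$, and let $\theta$ be the direction of its coordinate $y_a$. Let $x$ be the translation which subtracts $1/(8nd)$ from every good $z_j$ and adds $(M\theta,M/2)$ to $(y_a,s_a)$. Then $\xi+x\notin K$. If there are at least $d/4$ good indices, $x$ does not increase $\sum z_j+\sum s_a$. A sample point then leaves $K$ only if its coordinates satisfy
\[
\|y_a+M\theta\|>s_a+M/2 .
\]
This forces $t_a<M/2$. If $\|y_a\|\geq2M$, it also forces $\langle y_a/\|y_a\|,\theta\rangle>1/4$, since
\[
\|y_a+M\theta\|\leq\|y_a\|+M\langle y_a/\|y_a\|,\theta\rangle+M/4 .
\]
If $\|y_a\|<2M$, it forces $s_a<3M$. The spherical cap in question has measure at most $e^{-k/32}\leq1/d$. So the probability that some sample point satisfies the displayed inequality is at most
\[
n\cdot\frac{dM}2\cdot\frac1d+n(3dM)^{k+1}\leq\frac1{32}+d\Big(\frac3{16}\Big)^{k}\leq\frac14 .
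\]
Hence $\P\{\xi\notin Q_n\}\geq1/2$. Averaging over $\xi$ gives
\[
\E\Delta_n\geq\frac12\big(1-(1-rM/2)^d\big)\geq\frac12\big(1-e^{-rd/(32n)}\big).
\]
Since $r\geq cd/\log d$, this proves (iv).
\end{example}

\begin{example}[Rotations]
For larger groups, the bound of Corollary~\ref{cor:cells} cannot hold uniformly in $n$. Let $K=B\cap\{y_1\leq1/2\}$ and $\HH=\mathbb{SO}_d$. A point $y\in K$ with $\|y\|>1/2$ lies outside $Q_n$ whenever the sample misses the cap $\{z\in B:\langle z,y\rangle>\|y\|/2\}$. This cap has volume at most $(3/4)^{d/2}V_d(B)$. Therefore,
\[
1-\E\Delta_n\leq2^{1-d}+2n(3/4)^{d/2},
\]
and exponentially many points are needed.
\end{example}

\section{Appendix}

Throughout, $\mu$ is a probability measure on $S^{d-1}$, and $\phi_1,\phi_2$ are as in Section~\ref{sec:det}. The first lemma is a margin bound in the style of \cite{LS,Mc}, applied on all dyadic scales at once.

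\begin{lemma}\label{lem:margin}
Consider $n$ independent trials. Each of them produces, with probability $p$, a pair $(t,u)$, where $t$ is uniform on $[0,1]$ and independent of $u\sim\mu$. Put $N:=np$, and fix $R\geq1$ and $\delta>0$. With probability at least $3/4$, every $x\in RB$ such that $\langle x,u\rangle\leq t$ for all produced pairs satisfies
\[
\int\min\{\langle x,u\rangle_+,1\}^2\,\mu(\dd u)\leq C_0\Big(\delta^2+\frac{R^2}{N\delta}\Big),
\]
where $C_0\geq1$ is an absolute constant.
\end{lemma}

\begin{proof}
Assume that $\delta\leq1$, since otherwise the claim is trivial. Put $\delta_j:=2^j\delta$ and $\sigma_j:=2^{-j/4}\delta_j$ for those $j\geq0$ with $\delta_j\leq1$. Let $n_j(y)$ be the number of pairs with $t\leq\delta_j$ and $\langle y,u\rangle>2\delta_j$. This is a binomial variable with mean
\[
\Lambda_j(y):=N\delta_j\,\mu\{u:\langle y,u\rangle>2\delta_j\},
\]
so $\E\exp(\Lambda_j(y)/2-n_j(y))\leq1$. Let $\E_\gamma$ denote the expectation with respect to an independent standard Gaussian vector $\gamma$. By Markov's inequality, with probability at least $3/4$ we have, for all $j$,
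\[
\E_\gamma\exp\big(\Lambda_j(\sigma_j\gamma)/2-n_j(\sigma_j\gamma)\big)\leq2^{j+4},\qquad\#\{\text{pairs with }t\leq\delta_j\}\leq2^{j+4}N\delta_j .
\]
We work on this event. The relative entropy of $x+\sigma_j\gamma$ with respect to $\sigma_j\gamma$ is $\|x\|^2/(2\sigma_j^2)$. The variational formula for relative entropy gives, for all $x\in RB$,
\[
\frac12\E_\gamma\Lambda_j(x+\sigma_j\gamma)\leq\E_\gamma n_j(x+\sigma_j\gamma)+\frac{R^2}{2\sigma_j^2}+j+4 .
\]
The left-hand side is at least $\Lambda_j(x)/4$, by the symmetry of $\gamma$. If $x$ satisfies all constraints, a pair is counted in $n_j(x+\sigma_j\gamma)$ only if $\sigma_j\langle\gamma,u\rangle>\delta_j$. This has probability at most $\exp(-2^{j/2-1})$. Multiplying by $4\delta_j/N$ and using $\delta_j\leq1\leq R$, we obtain
\[
\delta_j^2\,\mu\{u:\langle x,u\rangle>2\delta_j\}\leq C\delta^2\,8^j\exp(-2^{j/2-1})+C\,2^{-j/2}\frac{R^2}{N\delta}.
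\]
It remains to sum over $j$ and to note that
\[
\min\{s_+,1\}^2\leq4\delta^2+16\sum_j\delta_j^2\,\one_{\{s>2\delta_j\}},\qquad s\in\R.\qedhere
\]
\end{proof}

By \eqref{eq:phi1}, the first condition in \eqref{eq:hyp} below already bounds the integral in question by $2d$. We show that the second condition saves a logarithm. Differential entropy is denoted by $\Ent$ and mutual information by $I$; see \cite{CT} for their standard properties.

\begin{proposition}\label{prop:entropy}
Let $d\geq2$, and let $\mu=\sum_jp_j\delta_{u_j}$ be finitely supported, centred and isotropic. Suppose that vectors $x_j\in\R^d$ satisfy
\begin{equation}\label{eq:hyp}
\phi_1(x_j)\leq1,\qquad\phi_2(x_j)^2\leq d^{5/6}\quad\text{for all }j .
\end{equation}
Then $\sum_jp_j\langle x_j,u_j\rangle\leq Cd/\log d$.
\end{proposition}

\begin{proof}
In view of the bound $2d$, we may assume that $\log d\geq48$. Put
\[
h_j:=\langle x_j,u_j\rangle,\qquad s_j:=\max\{h_j/10,\,d^{11/12}\},\qquad S:=\sum_jp_js_j .
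\]
Call $j$ large if $s_j=h_j/10$, and let $H$ be the sum of $p_jh_j$ over large $j$. Then
\begin{equation}\label{eq:S}
1\leq S\leq H/10+d,\qquad\sum_jp_jh_j\leq H+10d^{11/12}.
\end{equation}
So it suffices to bound $H$. We encode about $S$ random indices in one vector of $\R^d$, and show that a noisy copy of this vector still carries information of order $H\log d$.

Let $\ell:=\lfloor S\rfloor$, and let $J_1,\dots,J_\ell$ be independent with $\P\{J_i=j\}=p_js_j/S$. Put
\[
V:=\sum_{i=1}^\ell u_{J_i}/s_{J_i},\qquad\kappa:=d^{-1/12}.
\]
Each summand has mean zero, because $\mu$ is centred. By \eqref{eq:hyp}, the variable $T_j:=\sum_i\langle x_j,u_{J_i}\rangle_+/s_{J_i}$ has mean at most $1$ and variance at most $d^{5/6}/d^{11/12}=\kappa$. Since $\langle x_j,V\rangle\leq T_j$, the vector $V$ belongs to the class $\mathcal Y$ of random vectors $Y$ such that
\[
\E Y=0,\qquad\E\|Y\|^2\leq\E\|V\|^2+1,\qquad\E\big(\langle x_j,Y\rangle-1\big)_+^2\leq\kappa\quad\text{for all }j .
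\]
This class is closed under averaging, and it contains a vector distributed uniformly in a small ball. The entropy is bounded above on $\mathcal Y$ by the second moment condition. Choose $Y\in\mathcal Y$, independent of the indices, whose entropy is within $1$ of the supremum, and put $W:=V+Y$.

Since $W/2\in\mathcal Y$, we have $\Ent W\leq\Ent Y+1+d\log2$. The indices are independent and have the same joint distribution with $W$, so
\begin{equation}\label{eq:info}
\ell\,I(J_1;W)\leq I(J_1,\dots,J_\ell;W)=\Ent W-\Ent Y\leq d+1 .
\end{equation}

To bound $I(J_1;W)$ from below, consider the set $E:=\{(j,w):\langle x_j,w\rangle>4\}$. As $W/2\in\mathcal Y$, we have $\P\{\langle x_j,W\rangle>4\}\leq\kappa$ for each fixed $j$. Thus, $E$ has measure at most $\kappa$ under the product of the distributions of $J_1$ and $W$.

On the other hand, condition on $J_1=j$, where $j$ is large. Then $\langle x_j,W\rangle=10+\zeta$, where $\zeta$ collects the contributions of $Y$ and of the other $\ell-1$ summands. We have $\E\zeta=0$ and $\E\zeta_+\leq1+(1+\sqrt\kappa)\leq3$. Hence $\E\zeta_-\leq3$ and $\P\{\zeta>-6\}\geq1/2$. The index $J_1$ is large with probability $H/(10S)$, so that
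\[
\P\{(J_1,W)\in E\}\geq\frac H{20S}.
\]
The data processing inequality, applied to the indicator of $E$, now gives
\[
I(J_1;W)\geq\frac H{20S}\log\frac1\kappa-\log2\geq\frac{H\log d}{240S}-1 .
\]
Combining this with \eqref{eq:info}, \eqref{eq:S} and $\ell\geq S/2$, we arrive at
\[
H\log d\leq240S+480(d+1)\leq24H+Cd .
\]
Since $\log d\geq48$, it follows that $H\leq Cd/\log d$.
\end{proof}

\end{document}
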